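\documentclass[11pt, a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{S^{N-1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The Liouville theorem for the H\'enon equation]
{A calculus proof of the Liouville theorem\\ for the H\'enon equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof that the equation
$$
-\Delta u=|x|^\alpha u^p \quad\hbox{in } \R^N
$$
has no positive solution if $N\ge 3$, $\alpha>-2$ and
$1<p<\frac{N+2\alpha+2}{N-2}$. Besides interior regularity, the proof uses
only the second derivative test at one pair of points, Taylor's formula and
an average over spheres.
\end{abstract}

\maketitle

\section{Introduction}

A classical theorem of Gidas and Spruck \cite{GS} says that $-\Delta u=u^p$
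has no positive solution in $\R^N$, $N\ge3$, when $1<p<\frac{N+2}{N-2}$. This
note concerns its counterpart for the H\'enon equation
\begin{equation}\label{henon}
-\Delta u=|x|^\alpha u^p \quad\hbox{in } \R^N,
\end{equation}
where $\alpha>-2$ and $p>1$. The relevant range of exponents is now
\begin{equation}\label{range}
1<p<\frac{N+2\alpha+2}{N-2},
\end{equation}
since positive radial solutions exist for all the remaining values of $p$
(see \cite{BVG}).

Nonexistence throughout \eqref{range} was stated as a conjecture by Phan and
Souplet \cite{PS}, and several proofs are now available.
Garc\'{\i}a-Meli\'an \cite{GM} applies moving planes on the cylinder
$\R\times\Sp$ to show that $|x|^{\frac{2+\alpha}{p-1}}u$ is monotone along
rays. He deduces that $u$ is stable and concludes with a Liouville theorem
for stable solutions; the exponents $p\le\frac{N+\alpha}{N-2}$ are left to a
separate theorem on supersolutions. Dai and Qin \cite{DQ} compare $u$ with
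its Kelvin transforms in spheres of increasing radius, which gives the
monotonicity of $|x|^{\frac{N-2}{2}}u$, and then iterate the resulting lower
bound in an integral equation (see also \cite{X}). They point out that the
result had also been obtained by Guo and Wan \cite{GW} and, as early as 2000,
by Reichel and Zou \cite{RZ} with moving spheres. More recently, it has
become a special case of the theorem for the H\'enon--Lane--Emden system in
\cite{O} and, for $\alpha\ge0$, of the parabolic theorem in \cite{GWY}. Both
rest on localized integral identities.

Our purpose is to prove the same result, Theorem 1 of \cite{GM}, by more
elementary means. As in that paper, solutions of \eqref{henon} are weak
solutions in $H^1_{\rm loc}(\R^N)\cap L^\infty_{\rm loc}(\R^N)$, and nothing
is assumed at infinity.

\begin{theorem}\label{main}
If $N\ge3$, $\alpha>-2$ and \eqref{range} holds, then \eqref{henon} has no
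positive solution.
\end{theorem}

The closest earlier arguments are those by moving planes and spheres, and we
share their first goal: to show that $w=|x|^{\frac{N-2}{2}}u$ is
nondecreasing in $t=\log|x|$. The simplification lies in how this is reached.
If $w$ is not monotone, we fix a small $\delta>0$ and consider all segments
of rays along which $w$ drops by at least $\delta$. Among them we take one,
$\sigma\le t\le\tau$, whose midpoint is smallest. The second derivative test
gives $\tau-\sigma\le C\delta$, while Taylor's formula gives
$\delta\le C(\tau-\sigma)^2$. These are incompatible for small $\delta$. Once
$w$ is monotone, averaging $\log w$ over spheres finishes the proof.

For $\delta=0$, looking for the smallest midpoint is the reflection method of
Alexandrov, Serrin and Gidas, Ni and Nirenberg \cite{GNN}, used on the
cylinder in \cite{BM} and \cite{GM}; compare also the Alexandrov function of
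\cite{KKS}. The second derivative test for a function of several points is a
familiar device (see for instance \cite{K}), and so is the passage to
$\log w$. What we have not found in the literature is the use of a positive
gap $\delta$ together with the two inequalities above. The gap keeps the
segment from collapsing to a point and from escaping to infinity, which are
the two degenerations that the usual proofs must control. As a result there
is no reflection procedure to start or to continue, and we need no strong
maximum principle, Hopf lemma or narrow domain principle. Gradient estimates
at the origin, comparison with the fundamental solution, integral
representations, stability and iteration are not needed either, and all
$\alpha$ and $p$ are treated at once.

Since only points on a common ray are compared, the weight may also depend on
the direction.

\begin{theorem}\label{general}
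Let $N$, $\alpha$ and $p$ be as in Theorem \ref{main}, and let $g\in C(\Sp)$
be nonnegative and not identically zero. Then no positive function
$u\in C^2(\R^N\setminus\{0\})$ satisfies
$$
-\Delta u=|x|^\alpha g\Big(\frac{x}{|x|}\Big)u^p
\quad\hbox{in }\R^N\setminus\{0\},
\qquad \lim_{x\to0}|x|^{\frac{N-2}{2}}u(x)=0.
$$
\end{theorem}

This covers the weight $x_1^m$, with $m$ a positive even integer, for which
the result is stated without proof in \cite{GM}. Related theorems for
nonlinearities $f(x,u)$ appear in \cite{DQ} and \cite{X}. We do not discuss
the classification of solutions at the critical exponent.

Section 2 transfers the equation to the cylinder and rules out monotone
solutions. In Section 3 we prove the monotonicity and deduce Theorems
\ref{main} and \ref{general}.

\section{Preliminaries}

Throughout the paper we write
$$
k=\frac{N-2}{2},\qquad
\eps=\alpha+2-k(p-1)=k\Big(\frac{N+2\alpha+2}{N-2}-p\Big).
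$$
The hypotheses of Theorem \ref{main} enter only through $k>0$, $\eps>0$ and
$p>1$. The Laplacian of the cylinder $\R\times\Sp$ is denoted by
$L=\partial_t^2+\Delta_\theta$. We begin with the usual Emden--Fowler change
of variables.

\begin{lemma}\label{cylinder}
If $u$ is a positive solution of \eqref{henon}, then
$w(t,\theta)=e^{kt}u(e^t\theta)$ is a positive $C^2$ solution of
\begin{equation}\label{eq-w}
Lw=k^2w-e^{\eps t}w^p \quad\hbox{in } \R\times\Sp,
\end{equation}
and
\begin{equation}\label{decay}
\lim_{t\to-\infty}\ \max_{\theta\in\Sp}w(t,\theta)=0.
\end{equation}
\end{lemma}

\begin{proof}
In $\R^N\setminus\{0\}$ the function $\Delta u$ is locally bounded, so $u$ is
$C^1$ there. Then $\Delta u$ is locally Lipschitz, so $u$ is $C^2$ (by
\cite[Lemmas 4.1 and 4.2]{GT} and Weyl's lemma). In polar coordinates, with
$r=e^t$,
$$
\Delta u=r^{-k-2}(Lw-k^2w),\qquad |x|^\alpha u^p=r^{\alpha-kp}w^p,
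$$
which gives \eqref{eq-w}. Finally, \eqref{decay} holds because $k>0$ and $u$
is bounded near the origin.
\end{proof}

Monotone solutions of \eqref{eq-w} are easy to exclude.

\begin{lemma}\label{no-monotone}
No positive $C^2$ solution of \eqref{eq-w} is nondecreasing in $t$.
\end{lemma}

\begin{proof}
Such a solution satisfies $w\ge c:=\min_\theta w(0,\theta)>0$ for $t\ge0$,
and hence
$$
L(\log w)=\frac{Lw}{w}-\frac{|\nabla w|^2}{w^2}\le k^2-c^{p-1}e^{\eps t}
\quad\hbox{for } t\ge0.
$$
Let $m(t)$ be the average of $\log w(t,\cdot)$ over $\Sp$. Since
$\Delta_\theta\log w$ has zero average, $m''(t)\le k^2-c^{p-1}e^{\eps t}$ for
$t\ge0$. Thus $m'(t)\to-\infty$ as $t\to+\infty$, although $m$ is
nondecreasing.
\end{proof}

\section{Proof of the main results}

It remains to prove the following monotonicity property.

\begin{theorem}\label{monotone}
Every positive $C^2$ solution of \eqref{eq-w} that satisfies \eqref{decay} is
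nondecreasing in $t$.
\end{theorem}

\begin{proof}
Suppose that $\delta_0:=w(s_0,\theta_0)-w(t_0,\theta_0)>0$ for some $s_0<t_0$
and $\theta_0\in\Sp$, and put $\ell=s_0+t_0$. For $0<\delta\le\delta_0$
consider the nonempty closed set
$$
K_\delta=\{(s,t,\theta):\ s\le t,\ \ s+t\le\ell,\ \
w(s,\theta)-w(t,\theta)\ge\delta\}.
$$
Since $w$ is positive, $w(s,\theta)>\delta$ on $K_\delta$, so $s$ is bounded
below there by \eqref{decay}. As $s\le t\le\ell-s$, the set $K_\delta$ is
compact. Choose $(\sigma,\tau,\omega)\in K_\delta$ with $\sigma+\tau$ as
small as possible. Note that $\sigma<\tau$, because $\delta>0$.

By minimality, $w(s,\theta)-w(t,\theta)<\delta$ whenever $s\le t$ and
$s+t<\sigma+\tau$. By continuity, then,
\begin{equation}\label{extremal}
w(s,\theta)-w(t,\theta)\le\delta=w(\sigma,\omega)-w(\tau,\omega)
\end{equation}
for all $\theta\in\Sp$ and all $s\le t$ with $s+t\le\sigma+\tau$. We use this
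in two ways. Taking $t=\tau$ and $\theta=\omega$ gives
$w(s,\omega)\le w(\sigma,\omega)$ for $s\le\sigma$, so that
\begin{equation}\label{first}
w_t(\sigma,\omega)\ge0.
\end{equation}
Taking $s=\sigma+h$ and $t=\tau-h$ with $|h|$ small shows that
$$
(h,\theta)\mapsto w(\sigma+h,\theta)-w(\tau-h,\theta)
$$
has a local maximum at $(0,\omega)$. Its Laplacian is nonpositive there, that
is,
\begin{equation}\label{second}
Lw(\sigma,\omega)\le Lw(\tau,\omega).
\end{equation}

Write $A=w(\sigma,\omega)$ and $B=w(\tau,\omega)=A-\delta$. By \eqref{eq-w},
inequality \eqref{second} reads
$k^2\delta+e^{\eps\tau}B^p\le e^{\eps\sigma}A^p$. We subtract
$e^{\eps\sigma}B^p$ from both sides and use $A^p-B^p\le pA^{p-1}\delta$ and
$e^{\eps\tau}-e^{\eps\sigma}\ge\eps(\tau-\sigma)e^{\eps\sigma}$, obtaining
\begin{equation}\label{key}
k^2\delta+\eps(\tau-\sigma)\,e^{\eps\sigma}B^p
\le p\,e^{\eps\sigma}A^{p-1}\delta.
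\end{equation}
Both terms on the left are positive, so each is bounded by the right-hand
side.

The first term gives $k^2\le p\,e^{\eps\sigma}w(\sigma,\omega)^{p-1}$. By
\eqref{decay}, this forces $\sigma\ge-M$ with $M$ \emph{independent of
$\delta$}. Hence $\sigma$ and $\tau$ lie in the fixed interval
$I=[-M,\ell+M]$. The functions $w$, $1/w$ and $|w_{tt}|$ are bounded on
$I\times\Sp$, so the constants $C_1$, $C_2$ below do not depend on $\delta$.

The second term gives
\begin{equation}\label{short}
\tau-\sigma\le\frac{pA^{p-1}}{\eps B^p}\,\delta\le C_1\delta.
\end{equation}
Now Taylor's formula, \eqref{first} and \eqref{short} yield
$$
\delta=w(\sigma,\omega)-w(\tau,\omega)
\le-w_t(\sigma,\omega)(\tau-\sigma)+C_2(\tau-\sigma)^2
\le C_1^2C_2\,\delta^2,
$$
which is false for small $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{cylinder}, a positive solution of \eqref{henon} produces a
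positive $C^2$ solution $w$ of \eqref{eq-w} satisfying \eqref{decay}. By
Theorem \ref{monotone}, $w$ is nondecreasing in $t$. This contradicts Lemma
\ref{no-monotone}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
The function $w=e^{kt}u(e^t\theta)$ satisfies \eqref{decay} by hypothesis,
and $Lw=k^2w-g(\theta)e^{\eps t}w^p$. The proof of Theorem \ref{monotone} is
unchanged up to \eqref{second}, and \eqref{key} becomes
$$
k^2\delta+g(\omega)\,\eps(\tau-\sigma)\,e^{\eps\sigma}B^p
\le g(\omega)\,p\,e^{\eps\sigma}A^{p-1}\delta.
$$
The first term shows that $g(\omega)>0$ and, since $g$ is bounded, that
$\sigma\ge-M$ with $M$ independent of $\delta$. Dropping that term and
dividing by $g(\omega)$ we recover \eqref{short}, so $w$ is nondecreasing in
$t$ as before. The proof of Lemma \ref{no-monotone} now gives
$m''(t)\le k^2-\bar g\,c^{p-1}e^{\eps t}$ for $t\ge0$, where $\bar g>0$ is
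the average of $g$. Again this is incompatible with $m'\ge0$.
\end{proof}

\end{document}
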